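\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\diag}{diag}

\title{{\bf A short proof of the DDVV inequality\\ and its equality case}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the DDVV inequality, which relates the scalar curvature, the normal scalar curvature and the mean curvature of a submanifold of a real space form. The proof uses only the spectral theorem, the inequalities of Cauchy--Schwarz and Bessel, and $2xy\le x^2+y^2$. It needs no extremal or continuity argument, and it also determines the equality case.
\end{abstract}

\section{Introduction}

Consider a submanifold $M^n$, $n\geq 2$, isometrically immersed in a real space form $N^{n+m}(c)$ of curvature $c$. Write $R$ and $R^\perp$ for the curvature tensors of its tangent and normal bundles, and $H$ for its mean curvature vector. In orthonormal tangent and normal bases $\{e_i\}$ and $\{\xi_r\}$, the normalized scalar curvature and normal scalar curvature are
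\[
\rho=\frac{2}{n(n-1)}\sum_{i<j}\langle R(e_i,e_j)e_j,e_i\rangle,
\]
\[
\rho^\perp=\frac{2}{n(n-1)}\Big(\sum_{i<j}\sum_{r<s}\langle R^\perp(e_i,e_j)\xi_r,\xi_s\rangle^2\Big)^{1/2}.
\]
De Smet, Dillen, Verstraelen and Vrancken \cite{DDVV} conjectured that $\rho+\rho^\perp\le |H|^2+c$ at every point. In \cite{DFV} the conjecture was reduced to an inequality for the commutators $[A,B]=AB-BA$ of symmetric matrices, measured in the Frobenius norm $\|\cdot\|$. That inequality was established independently by Ge and Tang \cite{GT} and by Lu \cite{Lu}, and the equality case was settled in \cite{GT}.

Our aim is a simpler proof of the full result. Let $E_{ij}$ be the $n\times n$ matrix units, and put
\[
S_1=E_{12}+E_{21},\qquad S_2=E_{11}-E_{22}.
\]
A \emph{rotation} of $(B_1,\dots,B_m)$ replaces each $B_r$ by $\sum_s O_{sr}B_s$, where $(O_{sr})$ is an orthogonal $m\times m$ matrix.

\begin{thm}\label{main}
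Any real symmetric $n\times n$ matrices $B_1,\dots,B_m$ satisfy
\begin{equation}\label{ddvv}
\sum_{r,s=1}^m\|[B_r,B_s]\|^2\le\Big(\sum_{r=1}^m\|B_r\|^2\Big)^2 .
\end{equation}
For $m,n\ge2$, equality holds if and only if some rotation takes $(B_1,\dots,B_m)$ to
\[
(\mu PS_1P^t,\ \mu PS_2P^t,\ 0,\dots,0)
\]
with $\mu\in\mathbb R$ and $P$ an orthogonal $n\times n$ matrix.
\end{thm}

If $m=1$ or $n=1$, the left side of \eqref{ddvv} vanishes, so equality means that all the $B_r$ are zero. In terms of the shape operators $A_{\xi}$, the theorem reads as follows.

\begin{cor}\label{geom}
Every isometric immersion $M^n\to N^{n+m}(c)$ satisfies
\[
\rho+\rho^\perp\le|H|^2+c .
\]
For $m\ge2$, equality holds at $p\in M$ if and only if, in suitable orthonormal bases of $T_pM$ and $T_p^\perp M$,
\[
A_{\xi_1}=\lambda_1I_n+\mu S_1,\qquad A_{\xi_2}=\lambda_2I_n+\mu S_2,\qquad A_{\xi_r}=\lambda_rI_n\quad(r>2)
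\]
for some real numbers $\mu,\lambda_1,\dots,\lambda_m$.
\end{cor}

The case $m=2$ of \eqref{ddvv} goes back to \cite{CdCK}, the case $n=2$ to \cite{DDVV}, and the case $n=3$ to \cite{CL}; see \cite{GLTZ} for the history and for later extensions. The general proofs in \cite{GT} and \cite{Lu} each have two stages. The first bounds the commutators of one matrix with an orthogonal family. It rests on a case analysis of the eigenvalue gaps that exceed $1$, followed in \cite{Lu} by a determinant computation. The second stage is variational: \cite{GT} runs a continuity method over an orthogonal group with Lagrange multipliers on a simplex, and \cite{Lu} varies a configuration attaining the best constant.

We shorten the first stage and dispense with the variational argument. Lemma \ref{gap} bounds all the eigenvalue gaps at once by a product of two probability vectors. This gives Lemma \ref{key}, which says that a certain symmetric nonnegative matrix has row sums at most $1$. The inequality \eqref{ddvv} then follows from $2xy\le x^2+y^2$, and the equality case from applying Lemma \ref{key} twice.

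Several ingredients are borrowed. Diagonalizing the Gram matrix and one of the matrices is a standard device from \cite{CdCK}. The inequality in Lemma \ref{key} is equivalent to \cite[Lemma 2.3]{GT} and closely related to \cite[Lemma 2]{Lu}, and both papers use Bessel's inequality as we do. Bounding a quadratic form by row sums is Schur's classical test \cite{S}. To our knowledge, the new points are the product bound, the observation that Schur's test can replace the variational stage, and the resulting argument for equality. No result of these papers is assumed below.

\section{Notation and preparatory lemmas}

Matrices carry the inner product $\langle A,B\rangle=\operatorname{Tr}(AB^t)$. Conjugation by an orthogonal matrix preserves inner products and commutators. We write $t_+=\max\{t,0\}$.

Given real numbers $\lambda_1,\dots,\lambda_n$ with $\sum_i\lambda_i^2=1$, set
\[
I=\{i:\lambda_i>0\},\qquad J=\{j:\lambda_j<0\},\qquad a=\sum_{i\in I}\lambda_i^2,\qquad b=\sum_{j\in J}\lambda_j^2 ,
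\]
so that $a+b=1$. Put $u_i=\lambda_i^2/a$ for $i\in I$ and $v_j=\lambda_j^2/b$ for $j\in J$. These numbers lie in $(0,1]$, and $\sum_{I\times J}u_iv_j$ equals $1$ unless $I$ or $J$ is empty, when it equals $0$.

\begin{lem}\label{gap}
{\rm(i)} If $\lambda_i\lambda_j\ge0$, then $(\lambda_i-\lambda_j)^2\le1$, strictly so when $I$ and $J$ are both nonempty.

{\rm(ii)} If $i\in I$ and $j\in J$, then $(\lambda_i-\lambda_j)^2\le 1+u_iv_j$, with equality only if $I=\{i\}$ or $J=\{j\}$.
\end{lem}

\begin{proof}
In (i), $(\lambda_i-\lambda_j)^2\le\max\{\lambda_i^2,\lambda_j^2\}\le\max\{a,b\}$. In (ii), the Cauchy--Schwarz inequality gives
\[
(\lambda_i-\lambda_j)^2=\big(\sqrt{au_i}+\sqrt{bv_j}\,\big)^2\le u_i+v_j=1+u_iv_j-(1-u_i)(1-v_j).\qedhere
\]
\end{proof}

\begin{lem}\label{key}
Let $A$ be a symmetric matrix of norm $1$, and let $\{Q_s\}$ be an orthonormal family of symmetric matrices. Then
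\[
\sum_s\big(\|[A,Q_s]\|^2-1\big)_+\le1 .
\]
If $\sum_s(\|[A,Q_s]\|^2-1)=1$, then for every $s$:

{\rm(a)} in any orthonormal basis in which $A=\diag(\lambda_1,\dots,\lambda_n)$, the $(i,j)$ entry of $Q_s$ vanishes whenever $\lambda_i\lambda_j\ge0$;

{\rm(b)} the eigenvalues of $Q_s$ are $\frac1{\sqrt2},-\frac1{\sqrt2},0,\dots,0$.
\end{lem}

\begin{proof}
Take an orthonormal basis $\{e_i\}$ in which $A=\diag(\lambda_1,\dots,\lambda_n)$, and write $Q_s=(q^s_{ij})$. Since $\|Q_s\|=1$, Lemma \ref{gap} yields
\begin{equation}\label{one}
\|[A,Q_s]\|^2-1=\sum_{i,j}\big((\lambda_i-\lambda_j)^2-1\big)(q^s_{ij})^2
\le 2\sum_{I\times J}u_iv_j\,(q^s_{ij})^2=:w_s .
\end{equation}
For $i\ne j$, Bessel's inequality for the unit vector $(E_{ij}+E_{ji})/\sqrt2$ says that $2\sum_s(q^s_{ij})^2\le1$. Hence $\sum_sw_s\le\sum_{I\times J}u_iv_j\le1$. As $w_s\ge0$, the inequality of the lemma follows.

Suppose now that $\sum_s(\|[A,Q_s]\|^2-1)=1$. Then $\sum_sw_s=1$, so $I$ and $J$ are nonempty, and \eqref{one} is an equality for every $s$. Thus the bound of Lemma \ref{gap} is attained at each position where $q^s_{ij}\neq0$. Part (i) of that lemma gives (a). Since $Q_s\neq0$, part (ii) shows that $I$ or $J$ is a single index $k$. By (a), $Q_s=e_ky^t+ye_k^t$ for some vector $y\perp e_k$. The nonzero eigenvalues of this matrix are $\pm|y|$, and $2|y|^2=\|Q_s\|^2=1$. This is (b).
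\end{proof}

\section{Proof of the main results}

For any linear map $L$ on matrices, $\sum_r\|L(B_r)\|^2$ is unchanged by rotations. Applying this to the identity map, and to each slot of the commutator in turn, we see that both sides of \eqref{ddvv} are invariant under rotations. A suitable rotation diagonalizes the Gram matrix $(\langle B_r,B_s\rangle)$. We may therefore assume that
\[
B_r=\sqrt{x_r}\,Q_r\quad(r\le l),\qquad B_r=0\quad(r>l),
\]
where $x_1,\dots,x_l>0$ and $Q_1,\dots,Q_l$ are orthonormal symmetric matrices. If $l=0$, the theorem holds with $\mu=0$, so let $l\ge1$.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
For distinct $r,s\le l$ put
\[
d_{rs}=d_{sr}=\|[Q_r,Q_s]\|^2-1 .
\]
Lemma \ref{key} with $A=Q_r$ gives $\sum_{s\neq r}(d_{rs})_+\le1$ for each $r$. Consequently
\begin{equation}\label{chain}
\sum_{r\ne s}x_rx_s\,d_{rs}
\le\sum_{r\ne s}\frac{x_r^2+x_s^2}{2}\,(d_{rs})_+
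=\sum_rx_r^2\sum_{s\ne r}(d_{rs})_+
\le\sum_rx_r^2 .
\end{equation}
Adding $\sum_{r\ne s}x_rx_s$ to both ends, we obtain
\[
\sum_{r\neq s}x_rx_s\|[Q_r,Q_s]\|^2\le\Big(\sum_rx_r\Big)^2,
\]
which is \eqref{ddvv}.

Assume that equality holds. Since all $x_r$ are positive, the first inequality in \eqref{chain} forces $d_{rs}\ge0$ for all $r\neq s$, and $x_r=x_s$ whenever $d_{rs}>0$. The second then forces $\sum_{s\ne r}d_{rs}=1$ for each $r$. In particular $l\ge2$, and conclusions (a) and (b) of Lemma \ref{key} apply to $A=Q_r$ and the family $\{Q_s\}_{s\ne r}$, for every $r$.

By (b) with $A=Q_1$, we have $Q_2=PS_2P^t/\sqrt2$ for some orthogonal $P$. By (a) with $A=Q_2$, every $Q_s$ with $s\ne2$ equals $\pm PS_1P^t/\sqrt2$. These matrices are mutually orthogonal, so $l=2$. Then $d_{12}=1$, whence $x_1=x_2$. Changing the sign of $B_1$ if necessary, which is a rotation, we reach the stated form with $\mu=\sqrt{x_1/2}$.

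Conversely, $[S_2,S_1]=2(E_{12}-E_{21})$, so for matrices of the stated form both sides of \eqref{ddvv} equal $16\mu^4$.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{geom}.}
Choose orthonormal tangent and normal bases at $p$, and let $B_r=A_{\xi_r}-\langle H,\xi_r\rangle I_n$ be the traceless part of $A_{\xi_r}$. The Gauss equation gives
\[
n(n-1)\big(|H|^2+c-\rho\big)=\sum_r\|A_{\xi_r}\|^2-n|H|^2=\sum_r\|B_r\|^2 .
\]
The Ricci equation $\langle R^\perp(e_i,e_j)\xi_r,\xi_s\rangle=\langle[A_{\xi_r},A_{\xi_s}]e_i,e_j\rangle$ gives
\[
n(n-1)\,\rho^\perp=\Big(\sum_{r,s}\|[B_r,B_s]\|^2\Big)^{1/2}.
\]
So the inequality at $p$ is exactly \eqref{ddvv}. A change of normal basis rotates the $B_r$, and a change of tangent basis conjugates them by an orthogonal matrix. Since $S_1$ and $S_2$ are traceless, the equality condition of Theorem \ref{main} becomes the stated one, with $\lambda_r=\langle H,\xi_r\rangle$.
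\hfill$\Box$

\end{document}
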